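\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}

\newcommand{\db}{\mathsf{D^b}}
\newcommand{\ds}{\mathsf{D_{sg}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\cok}{\operatorname{\mathsf{Coker}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\ann}{\operatorname{\mathsf{ann}}}
\newcommand{\spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\sing}{\operatorname{\mathsf{Sing}}}
\newcommand{\ssupp}{\operatorname{\mathsf{SSupp}}}
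\newcommand{\ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title[Centers of singularity categories and singular loci]
{Centers of singularity categories and a short reconstruction of singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Matsui says that, within two classes of local rings, singularly equivalent rings have homeomorphic singular loci.
We give a short direct proof, which needs no classification of thick subcategories and works for all commutative noetherian rings: a singular equivalence induces an order isomorphism of the singular loci, and this is a homeomorphism if one of them is closed.
Closedness is implicit in Matsui's proof, and we show by an example that his statement fails without it.
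\end{abstract}

\maketitle

\section{Introduction}

For a commutative noetherian ring $R$, write $\db(R)$ for the bounded derived category of finitely generated $R$-modules.
Its Verdier quotient by the perfect complexes is Buchweitz's {\it singularity category} $\ds(R)$; see \cite{Buc}.
A triangle equivalence $\ds(R)\to\ds(S)$ is called a {\it singular equivalence}.
Since $\ds(R_\p)$ is non-zero exactly when $\p$ lies in the singular locus $\sing R$, one expects $\ds(R)$ to remember this locus.

\begin{ques}[{\cite[Question 1.1]{M1}}]\label{ques}
Does a singular equivalence between $R$ and $S$ force $\sing R$ and $\sing S$ to be homeomorphic?
\end{ques}

The main theorem of Matsui \cite[Theorem 1.2]{M1} states that it does when $R$ and $S$ are local, their localizations at non-maximal primes are hypersurfaces, and
\begin{enumerate}[\rm(a)]
\item both rings are Gorenstein, or
\item both rings are Cohen--Macaulay and their maximal ideals are {\it quasi-decomposable}, that is, become decomposable modulo a regular sequence.
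\end{enumerate}
His proof attaches a spectrum to a triangulated category, and computes it from the classifications of thick subcategories due to Takahashi \cite{T1} and Nasseh--Takahashi \cite{NT}.
The later proof for hypersurfaces in \cite{M2} uses another spectrum and Stevenson's classification \cite{Ste}; for further classifications of this kind, see \cite{T2}.
These arguments require the singular locus to be a sober space, which means that it is closed (Remark \ref{sober}).
This holds for every excellent ring.

The purpose of this paper is to prove Matsui's theorem directly.
The proof makes no use of his hypotheses on the rings, so it answers Question \ref{ques} for all rings with closed singular locus.
Below, $\ssupp_R(M)$ is the set of primes $\p$ with $M_\p\not\cong0$ in $\ds(R_\p)$.

\begin{thm}[Theorem \ref{main}]\label{A}
Let $R$ and $S$ be commutative noetherian rings and $\Phi:\ds(R)\to\ds(S)$ a triangle equivalence.
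Then there is an order isomorphism $\varphi:\sing R\to\sing S$ with
$$
\varphi(\ssupp_R(M))=\ssupp_S(\Phi M)\quad\text{for all } M\in\ds(R).
$$
If one of the two singular loci is closed, then so is the other, and $\varphi$ is a homeomorphism.
\end{thm}

Closedness is not listed among the hypotheses of \cite[Theorem 1.2]{M1}.
Our second result, which is not needed for the first, shows that it has to be understood there.

\begin{thm}[Theorem \ref{counter}]\label{B}
There are singularly equivalent noetherian local domains, all of whose localizations at primes are hypersurfaces, which satisfy both {\rm(a)} and {\rm(b)} and whose singular loci are not homeomorphic.
\end{thm}

Our tool is the {\it center} of $\ds(R)$.
We show that $\ssupp_R(N)\subseteq\ssupp_R(M)$ if and only if every central element which vanishes on $M$ is nilpotent on $N$.
The latter condition refers only to the category, and Theorem \ref{A} follows.
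Noetherian induction reduces this criterion to one local fact: on the residue field, a central element is either invertible or nilpotent.
That fact is proved by tensoring with a finite piece of the minimal free resolution of the residue field.

Several of these ideas have precedents.
Supports defined by central ring actions are studied by Benson--Iyengar--Krause \cite{BIK}, and centers are used in \cite{M3} to recover structure sheaves from perfect complexes.
Chen--Zeng \cite{CZ} recover the reduced singular loci of Gorenstein abelian quotient singularities from centers of stable endomorphism rings.
For Gorenstein affine algebras, Liu--Zeng \cite{LZ} obtain a finite cover of the singular locus from the DG singularity category.
The precedents of the local step are given in Remark \ref{credit}.

The paper is arranged as follows.
Section 2 collects standard facts on centers and singular supports, with proofs.
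Section 3 contains the local step, and Section 4 the proof of Theorem \ref{A}.
In Section 5, we construct the rings of Theorem \ref{B}.

In what follows, $R$ is a commutative noetherian ring, complexes are indexed homologically, and $[1]$ is the shift.
We write $\thick M$ for the smallest triangulated subcategory which contains $M$ and is closed under direct summands.

\section{Centers and singular supports}

This section fixes notation and recalls some well-known facts.

\begin{dfn}
The {\it center} $\ZZ(\T)$ of an essentially small triangulated category $\T$ is the ring of natural endomorphisms $z=(z_M)_{M\in\T}$ of the identity functor which satisfy $z_{M[1]}=z_M[1]$.
We say that $z$ is {\it nilpotent} (resp. {\it invertible}) {\it on $M$} if $z_M$ is so.
\end{dfn}

Multiplication by an element of $R$ belongs to $\ZZ(\ds(R))$.
A triangle equivalence $\Phi:\T\to\T'$ induces an isomorphism $\ZZ(\T)\to\ZZ(\T')$, $z\mapsto z'$, determined by $z'_{\Phi M}=\Phi(z_M)$.

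\begin{lem}\label{center}
Let $z\in\ZZ(\T)$ and $M\in\T$.
\begin{enumerate}[\rm(1)]
\item If a power of $z_M$ factors through an object on which $z$ is nilpotent, then $z$ is nilpotent on $M$.
\item The objects on which $z$ is nilpotent form a thick subcategory, and so do the objects on which $z$ is invertible.
\item $z$ is nilpotent on the cone of $z_M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $z_M^n=gf$ with $f:M\to L$ and $z_L^m=0$, then $z_M^{n+m}=gz_L^mf=0$.

(2) Both classes are closed under shifts and direct summands.
Take a triangle $L\to M\to N\to L[1]$.
If $z_N^n=0$, then $z_M^n$ factors through $L$, so the first class is closed under extensions by (1).
For the second class, use the five lemma.

(3) In a triangle $M\xrightarrow{z_M}M\xrightarrow{u}C\xrightarrow{v}M[1]$, one has $vz_C=z_M[1]v=0$.
Hence $z_C=uw$ for some $w$, and $z_C^2=z_Cuw=uz_Mw=0$.
\end{proof}

Next we recall the description of morphisms in $\ds(R)$, which goes back to \cite{Buc,KV}.
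Let $F$ be a resolution of $N\in\db(R)$ by finitely generated free modules, with $F_i=0$ for $i\ll0$.
The subcomplex $F_{<n}$ is perfect, so the projection $\delta_n:N\cong F\to F_{\ge n}:=F/F_{<n}$ is invertible in $\ds(R)$.
For $n\gg0$, the complex $F_{\ge n}$ is quasi-isomorphic to $(\Omega^nN)[n]$, where $\Omega^nN:=\cok(F_{n+1}\to F_n)$.
In particular, every object of $\ds(R)$ is isomorphic to a shift of a module.

\begin{lem}\label{hom}
For $M,N\in\db(R)$, the map
$$
\varinjlim_n\Hom_{\db(R)}(M,F_{\ge n})\to\Hom_{\ds(R)}(M,N),\qquad h\mapsto\delta_n^{-1}h
$$
is bijective.
Consequently, for a flat homomorphism $R\to S$ of noetherian rings,
\begin{equation}\label{flat}
\Hom_{\ds(R)}(M,N)\otimes_RS\cong\Hom_{\ds(S)}(M\otimes_RS,N\otimes_RS).
\end{equation}
\end{lem}

\begin{proof}
For degree reasons, a perfect complex has no non-zero morphism to $F_{\ge n}$ when $n\gg0$.
Thus, if $s:N\to N'$ has perfect cone, then $\delta_n=ts$ for some $n$ and $t$, and any fraction $s^{-1}f$ equals $\delta_n^{-1}tf$.
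If $h$ vanishes in $\ds(R)$, then it factors through a perfect complex, so it vanishes in the direct limit.
Finally, \eqref{flat} follows from the same formula for $\db(R)$.
\end{proof}

\begin{rem}\label{basic}
Let $M\in\ds(R)$ and $\p\in\spec R$.
\begin{enumerate}[\rm(1)]
\item
Set $\ann M:=\{a\in R\mid a\cdot1_M=0\text{ in }\ds(R)\}$.
By \eqref{flat}, we have $\ssupp_R(M)=\V(\ann M)$.
By the Auslander--Buchsbaum--Serre theorem, this closed set lies in $\sing R$, and $\p\in\ssupp_R(R/\p)$ when $\p\in\sing R$.
Hence $\ssupp_R(R/\p)=\V(\p)$ for such $\p$.
\item
Every $z\in\ZZ(\ds(R))$ induces an element of $\ZZ(\ds(R_\p))$ which acts on $M_\p$ as $(z_M)_\p$.
Indeed, these maps are natural since, by \eqref{flat}, every morphism $M_\p\to N_\p$ has the form $f_\p/a$ with $a\notin\p$.
Moreover, every object of $\ds(R_\p)$, being a shift of a finitely generated module, is isomorphic to some $M_\p$.
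\item
Let $K$ be the Koszul complex on generators $a_1,\dots,a_r$ of an ideal $I$.
Then $M\otimes_RK$ is obtained from $M$ by taking successively the cones of $a_1,\dots,a_r$, so it lies in $\thick M$.
Its homology is killed by $I$.
By truncations and prime filtrations, it therefore also lies in the thick subcategory generated by the modules $R/\q$ with $\q\in\V(I)$.
\end{enumerate}
\end{rem}

\section{The action of the center on the residue field}

In this section, $(R,\m,k)$ is local, $F\to k$ is the minimal free resolution, and tensor products are taken over $R$.
The following lemma is the key to the paper.

\begin{lem}\label{key}
If a non-zero morphism $\alpha:k\to k[n]$ in $\db(R)$ factors through $C\in\db(R)$, then $k\in\thick C$.
\end{lem}

\begin{proof}
Represent $\alpha$ by a chain map $F\to k[n]$, and consider the commutative square
$$
\begin{CD}
F\otimes F @>{\alpha\otimes F}>> k[n]\otimes F\\
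@VVV @VVV\\
F\otimes k @>{\alpha\otimes k}>> k[n]\otimes k.
\end{CD}
$$
The left map is a quasi-isomorphism.
The bottom map is non-zero on $\HH_n$, because $F\otimes k$ has zero differential.
Hence $\HH_n(\alpha\otimes F)\ne0$.
As homology commutes with direct limits, $\HH_n(\alpha\otimes P)\neq0$ for one of the perfect subcomplexes $P=F_{<i}$.

In $\db(R)$, the source and the target of $\alpha\otimes P$ are isomorphic to $k\otimes P$ and $k[n]\otimes P$, which are finite direct sums of shifts of $k$.
So some component $k[n]\to k[n]$ of $\alpha\otimes P$ is non-zero on $\HH_n$, and hence is an isomorphism.
This isomorphism factors through $C\otimes P$.
Thus $k[n]$ is a direct summand of $C\otimes P$, which lies in $\thick C$ because $P\in\thick R$.
\end{proof}

\begin{prop}\label{local}
Let $z\in\ZZ(\ds(R))$.
\begin{enumerate}[\rm(1)]
\item $z$ is invertible or nilpotent on $k$.
\item If $z_M=0$ for some non-zero $M\in\ds(R)$, then $z$ is nilpotent on $k$.
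\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\delta:F\to(\Omega^nk)[n]$ be the canonical chain map.
Every chain map $F\to(\Omega^nk)[n]$ factors through $\delta$.
So, for large $n$, Lemma \ref{hom} gives a module endomorphism $g$ of $\Omega^nk$ with
$$
z_k=\delta^{-1}\circ g[n]\circ\delta .
$$
Assume that $z_k$ is not invertible.
Then $g$ is not bijective, and hence not surjective, as $\Omega^nk$ is a noetherian module.
By Nakayama's lemma, there is a non-zero map $\pi:\Omega^nk\to k$ with $\pi g=0$.
The morphism $\pi[n]\circ\delta:k\to k[n]$ of $\db(R)$ is non-zero because $F$ is minimal, and it factors through the cone $C$ of $g[n]$.
Lemma \ref{key} yields $k\in\thick C$.
In $\ds(R)$, the object $C$ is a cone of $z_k$.
Therefore $z$ is nilpotent on $k$ by Lemma \ref{center}(2),(3).

(2) Suppose not, so that $z$ is invertible on $k$ by (1).
Let $K$ be the Koszul complex on generators of $\m$.
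By Remark \ref{basic}(3), $M\otimes K$ lies in both $\thick k$ and $\thick M$.
Thus $z$ is both invertible and nilpotent on it, which means that $M\otimes K$ is perfect.
Since $K\otimes k$ has zero differential, $M\ltensor k$ is a direct summand of $(M\otimes K)\ltensor k$, and so it has bounded homology.
Hence $M$ is perfect, a contradiction.
\end{proof}

\begin{rem}\label{credit}
For perfect $C$, Lemma \ref{key} is Martsinkovsky's theorem \cite{Mar} that $\Ext_R(k,k)$ embeds into stable cohomology when $R$ is not regular; see also \cite{AI}.
Ferraro \cite{Fer} proves a Gorenstein analogue.
He too exploits the fact that a non-zero class in $\Ext_R(k,k)$ acts non-trivially on $\Tor^R(k,k)$, and combines it with the Hopf algebra structure of $\Ext_R(k,k)$.
\end{rem}

\section{Reconstruction of singular loci}

In this section, $R$ is again an arbitrary commutative noetherian ring.
We first express inclusions of singular supports in terms of the center.

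\begin{prop}\label{null}
The following are equivalent for $M,N\in\ds(R)$.
\begin{enumerate}[\rm(1)]
\item $\ssupp_R(N)\subseteq\ssupp_R(M)$.
\item Every $z\in\ZZ(\ds(R))$ with $z_M=0$ is nilpotent on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
$(2)\Rightarrow(1)$: Taking $z$ in $R$, we get $\ann M\subseteq\sqrt{\ann N}$.
Now use Remark \ref{basic}(1).

$(1)\Rightarrow(2)$: Let $z_M=0$.
We first show that $z$ is nilpotent on $R/\p$ for each $\p\in\ssupp_R(M)$.
This set is closed, so by noetherian induction we may assume that $z$ is nilpotent on $R/\q$ for all primes $\q\supsetneq\p$.
By Remark \ref{basic}(2) and Proposition \ref{local}(2), $z$ is nilpotent on the residue field $(R/\p)_\p$ of $R_\p$.
By \eqref{flat}, this means that $az_{R/\p}^n=0$ for some $n$ and some $a\notin\p$.
The triangle
$$
(R/(\p+aR))[-1]\to R/\p\xrightarrow{a}R/\p\to R/(\p+aR)
$$
shows that $z_{R/\p}^n$ factors through its first term.
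The module $R/(\p+aR)$ has a finite filtration by modules $R/\q$ with $\q\supsetneq\p$, so $z$ is nilpotent on it.
By Lemma \ref{center}(1), $z$ is nilpotent on $R/\p$.

Now let $K$ be the Koszul complex on generators of $\ann N$.
Since $\V(\ann N)\subseteq\ssupp_R(M)$, Remark \ref{basic}(3) shows that $z$ is nilpotent on $N\otimes_RK$.
The successive cones which build $N\otimes_RK$ from $N$ are cones of zero morphisms of $\ds(R)$.
Hence $N$ is a direct summand of $N\otimes_RK$ there, and $z$ is nilpotent on $N$.
\end{proof}

We can now prove the main theorem.
As in \cite{M1}, points are recovered as irreducible closed sets.

\begin{thm}\label{main}
Let $R$ and $S$ be commutative noetherian rings and $\Phi:\ds(R)\to\ds(S)$ a triangle equivalence.
Then there is an order isomorphism $\varphi:\sing R\to\sing S$ with
$$
\varphi(\ssupp_R(M))=\ssupp_S(\Phi M)\quad\text{for all } M\in\ds(R).
$$
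If one of the two singular loci is closed, then so is the other, and $\varphi$ is a homeomorphism.
\end{thm}

\begin{proof}
Set $\mathcal{C}(R):=\{\ssupp_R(M)\mid M\in\ds(R)\}$.
The singular support of a direct sum is the union of those of the summands.
So, by Remark \ref{basic}(1), $\mathcal{C}(R)$ consists of all closed subsets of $\spec R$ contained in $\sing R$.

Condition (2) of Proposition \ref{null} is invariant under $\Phi$.
Hence
$$
\mathcal{C}(R)\to\mathcal{C}(S),\qquad\ssupp_R(M)\mapsto\ssupp_S(\Phi M)
$$
is a well-defined order isomorphism, and it preserves finite unions.
The sets $\V(\p)$ with $\p\in\sing R$ are exactly the non-empty members of $\mathcal{C}(R)$ which are not unions of two strictly smaller members.
We thus obtain an order isomorphism $\varphi:\sing R\to\sing S$ with $\V(\varphi(\p))=\ssupp_S(\Phi(R/\p))$.
Moreover, $\V(\p)\subseteq\ssupp_R(M)$ if and only if $\V(\varphi(\p))\subseteq\ssupp_S(\Phi M)$, which is the required equality.

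If, say, $\sing R$ is closed, then it belongs to $\mathcal{C}(R)$, so $\sing S=\varphi(\sing R)$ belongs to $\mathcal{C}(S)$.
Then $\mathcal{C}(R)$ and $\mathcal{C}(S)$ are the families of all closed subsets of $\sing R$ and $\sing S$, and $\varphi$ is a homeomorphism.
\end{proof}

\begin{rem}\label{sober}
The proof of \cite[Theorem 1.2]{M1} uses a classifying support data on $\sing R\setminus\{\m\}$ in case (a), and on $\sing R$ in case (b).
By \cite[Definition 2.6]{M1}, that space must be noetherian and sober, and so it is the closure of finitely many points.
Then $\sing R$ has finitely many minimal elements and, being specialization-closed, it is closed.
Thus Theorem \ref{main} gives a homeomorphism in every case to which that proof applies.
\end{rem}

\section{Singular loci which are not closed}

In this last section, we show that closedness cannot be omitted, even under the hypotheses of \cite[Theorem 1.2]{M1}.
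As there, regular local rings count as hypersurfaces.
We use the following special case of a result of Charters and Loepp.

\begin{lem}[{\cite[Lemma 2.8]{CL}}]\label{CL}
Let $T$ be a complete noetherian local domain containing $\mathbb{Q}$, and $P$ a non-maximal prime ideal of $T$.
Then there is a noetherian local domain $R$ with completion $T$ such that
\begin{enumerate}[\rm(1)]
\item a prime ideal of $T$ contracts to zero in $R$ if and only if it is contained in $P$, and
\item $R/I$ is complete for every non-zero ideal $I$ of $R$.
\end{enumerate}
\end{lem}

\begin{thm}\label{counter}
There are noetherian local domains $R\subseteq S$ with the following properties.
\begin{enumerate}[\rm(1)]
\item All localizations of $R$ and $S$ at primes are hypersurfaces, and the maximal ideals of $R$ and $S$ are quasi-decomposable.
\item The functor $-\otimes_RS:\ds(R)\to\ds(S)$ is a triangle equivalence.
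\item The space $\sing R$ is irreducible, while $\sing S$ is not.
\end{enumerate}
\end{thm}

\begin{proof}
Set
$$
T:=\CC[[x,y,w,u,v]]/(uv-x^2y^2),\qquad P:=(x,u,v),\qquad Q:=(y,u,v).
$$
By the Jacobian criterion, $\sing T=\V(P)\cup\V(Q)$.
This has codimension two, so $T$ is a normal domain.
Take $R$ as in Lemma \ref{CL}, and set $W:=R\setminus\{0\}$ and $L:=R_W$.
Then $T_W=T_P$, and $R/aR=T/aT$ for $a\in W$.

A polynomial in $x$ over the field $L$ with non-zero constant term is a unit of the domain $T_P$.
Hence $x$ is transcendental over $L$, and $T_P$ contains the discrete valuation ring $D:=L[x]_{(x)}$.
Define
$$
S:=D\cap T\subseteq T_P.
$$
Then $S$ contains $R$ and $x$, and $S_W=D\cap T_W=D$.

\begin{claim}\label{c1}
$R/aR=S/aS=T/aT$ for all $a\in W$, and $S$ is a noetherian local ring with completion $T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Since $a$ is a unit of $D$, we have $aT\cap S=aS$.
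So the second map in $R/aR\to S/aS\to T/aT$ is injective.
As the composite is bijective, both maps are bijective.
An element of $S$ which is a unit of $T$ is not in $xD\subseteq PT_P$, so it is a unit of $D$, and hence of $S$.
Thus $S$ is local.

A prime of $S$ containing some $a\in W$ is finitely generated, since $S/aS$ is noetherian.
The other primes are $0$ and $xD\cap S$.
Now $xT=(x,u)\cap(x,v)$ is an intersection of primes contained in $P$, so $xT_P\cap T=xT$, and therefore $xD\cap S=xS$.
By Cohen's theorem, $S$ is noetherian.
Finally, for a non-unit $a\in W$, the equalities $S/a^nS=T/a^nT$ show that $S$ and $T$ have the same quotients by the powers of their maximal ideals.
\end{proof}

(1) Let $B$ be $R$ or $S$.
We have $B/a^nB=T/a^nT$ for all $a\in W$ and all $n$.
Hence contraction is an order isomorphism from the primes of $T$ not contained in $P$ to the primes of $B$ meeting $W$, and corresponding local rings have the same completion.
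The remaining local rings of $B$ are localizations of $L$ or $D$, and so are regular.
Thus all local rings of $B$ are hypersurfaces, and contraction is an order isomorphism
\begin{equation}\label{bij}
(\V(P)\cup\V(Q))\setminus\{P\}\to\sing B.
\end{equation}

Choose $x',y',w'\in R$ congruent to $x,y,w$ modulo the square of the maximal ideal of $T$.
Then $B/(x',y',w')=T/(x',y',w')$ is the quotient of $\CC[[u,v]]$ by a series with initial form $uv$, so it is isomorphic to $\CC[[u,v]]/(uv)$.
This ring has dimension one, and $B$ is Cohen--Macaulay of dimension four, so $x',y',w'$ is $B$-regular.
The maximal ideal $(u)\oplus(v)$ of this ring is decomposable.

(2) As $T$ is faithfully flat over $R$ and over $S$, the ring $S$ is flat over $R$.
Let $M,N\in\ds(R)$.
The zero ideal is not in $\ssupp_R(M)$, so some $a\in W$ kills $1_M$, and hence kills $\Hom_{\ds(R)}(M,N)$.
By Claim \ref{c1} and \eqref{flat}, the functor is fully faithful.

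Every object of $\ds(S)$ is a shift of a finitely generated module $N$, which we may take torsion-free by passing to a syzygy.
Then $N_W$ is free over $D$.
A basis chosen in $N$ spans a free $S$-submodule, and the quotient $N'$ is killed by some $a\in W$.
By Claim \ref{c1}, $N'$ is finitely generated over $R$, and $N'\otimes_RS\cong N'\cong N$ in $\ds(S)$.
So the functor is dense.

(3) The non-zero primes of $T/P=\CC[[y,w]]$ have zero intersection.
By \eqref{bij}, the intersection of all primes in $\sing R$ is therefore contained in $P\cap R=0$.
Thus $\sing R$ is dense in the irreducible space $\spec R$, and so it is irreducible.

On the other hand, $x\in S$, and \eqref{bij} shows that $\sing S$ is covered by the closed sets $\V(xS)$ and $\V(Q\cap S)$.
The first misses the point $Q\cap S$ of $\sing S$, and the second misses the point $(x,w,u,v)\cap S$.
Hence $\sing S$ is reducible.
\end{proof}

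\begin{thebibliography}{BIK}

\bibitem[AI]{AI}
L. L. Avramov and S. B. Iyengar, {\it Bass numbers over local rings via stable cohomology}, J. Commut. Algebra {\bf 5} (2013); arXiv:1208.4458.

\bibitem[BIK]{BIK}
D. Benson, S. B. Iyengar and H. Krause, {\it Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008); arXiv:math/0702610.

\bibitem[Buc]{Buc}
R.-O. Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem[CL]{CL}
P. Charters and S. Loepp, {\it Semilocal generic formal fibers}, J. Algebra {\bf 278} (2004); arXiv:math/0310344.

\bibitem[CZ]{CZ}
X. Chen and J. Zeng, {\it Singularity categories and singular loci of certain abelian quotient singularities}, arXiv:2411.15389.

\bibitem[Fer]{Fer}
L. Ferraro, {\it On a question of Takahashi concerning direct summands of syzygies}, arXiv:2611.01630.

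\bibitem[KV]{KV}
B. Keller and D. Vossieck, {\it Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987).

\bibitem[LZ]{LZ}
L. Liu and J. Zeng, {\it DG singular equivalence and singular locus}, arXiv:2403.13637.

\bibitem[Mar]{Mar}
A. Martsinkovsky, {\it A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra {\bf 110} (1996).

\bibitem[M1]{M1}
H. Matsui, {\it Singular equivalences of commutative noetherian rings and reconstruction of singular loci}, arXiv:1709.07929.

\bibitem[M2]{M2}
H. Matsui, {\it Prime thick subcategories and spectra of derived and singularity categories of noetherian schemes}, arXiv:2102.11317.

\bibitem[M3]{M3}
H. Matsui, {\it Triangular spectra and their applications to derived categories of noetherian schemes}, arXiv:2301.03168.

\bibitem[NT]{NT}
S. Nasseh and R. Takahashi, {\it Local rings with quasi-decomposable maximal ideal}, Math. Proc. Cambridge Philos. Soc. {\bf 168} (2020).

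\bibitem[Ste]{Ste}
G. Stevenson, {\it Subcategories of singularity categories via tensor actions}, Compos. Math. {\bf 150} (2014); arXiv:1105.4698.

\bibitem[T1]{T1}
R. Takahashi, {\it Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. {\bf 225} (2010).

\bibitem[T2]{T2}
R. Takahashi, {\it Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023).

\end{thebibliography}

\end{document}
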